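# T=0 Partition Functions for Potts Antiferromagnets on Chains of Complete Graphs of Arbitrary Width and Twist

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain in closed form the zero-temperature partition function of the $q$-state Potts antiferromagnet (the chromatic polynomial) on closed chains of complete graphs $K_b$, for every width $b$ and every twist. The case $b=3$ comprises the square-lattice torus and Klein bottle strips of Biggs and Shrock. For every $b\ge4$ we determine the ground state degeneracy $|W(q)|$ on the whole real axis, show that it is independent of the twist, and prove that $b-1<q_c<b$. For all sufficiently large $b$ we prove that $W$ and its singular locus $\mathcal B$ are independent of the twist throughout the complex plane. We also show that $\mathcal B$ has at least $b-O(\sqrt b)$ components and find the asymptotic form of $q_c$.

---

The number of proper $q$-colorings of a graph $G$ is a polynomial $P(G,q)$, which is also the partition function of the Potts antiferromagnet on $G$ at $T=0$. For a family of graphs with $n\to\infty$ vertices, the ground state degeneracy per site is $W=\lim P^{1/n}$. At special values of $q$ we take this limit at nearby points and extend by continuity [1]. The complex zeros of $P$ accumulate on a locus $\mathcal B$, across which $W$ is nonanalytic. The largest real point of $\mathcal B$ is called $q_c$.

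We consider $m\ge3$ copies of $K_b$ on the vertex set $[b]=\{1,\dots,b\}$, arranged in a ring. Vertex $i$ of each copy is joined to vertex $i$ of the next, except that the last copy is joined to the first through a permutation $\sigma\in S_b$, the *twist*. Call this graph $G_m(b,\sigma)$.

The case $b=2$ was solved in [2]. For $b=3$ the identity and a transposition give the square-lattice strips on the torus and Klein bottle. Biggs and Shrock [3] calculated both chromatic polynomials and found that they have the same $W$ and $\mathcal B$, with $q_c=3$. Their result has been extended to cross sections that are cycles of length up to 7 [4,5], and to the cross sections $K_4$ [6] and $K_5,K_6$ [7]. For general $b$, Biggs, Klin and Reinfeld reduced the calculation to matrices indexed by partitions [8–11]. The eigenvalues were found for one-row and one-column partitions [8]. Chang [7] gave further classes of eigenvalues and proved that $q_c\le b$ and that the lowest real crossing is at $q=0$. To our knowledge the complete list of eigenvalues and the locus $\mathcal B$ have been obtained only for $b\le6$. Here we give all the eigenvalues for arbitrary $b$ and determine which of them dominate.

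The chromatic polynomials will have the form $\sum_i c_i(q)\lambda_i(q)^m$, with nonzero polynomials $c_i,\lambda_i$ and no ratio $\lambda_i/\lambda_j$ ($i\ne j$) a constant of modulus one. A term is *dominant* at $q$ if its $|\lambda_i(q)|$ is maximal. The Beraha–Kahane–Weiss theorem [12] states that $q$ is a limit of zeros exactly when two or more terms are dominant, or one is dominant and its coefficient vanishes. The first alternative defines $\mathcal B$, and $|W|=\max_i|\lambda_i|^{1/b}$.

Write $(y)_n=y(y-1)\cdots(y-n+1)$. Let $N$ be a Poisson variable of mean 1, so that $E(N)_n=1$ and $E[Ng(N)]=E\,g(N+1)$. By Vandermonde's identity,
$$M(n,z):=E(N+z)_n=\sum_i\binom ni(z)_i .$$
For integer $z\ge0$ this counts the matchings of $K_{n,z}$.

A *horizontal strip* $\mu/\pi$ is a pair of partitions $\pi\subseteq\mu$ whose difference has at most one box in each column. The box in row $i$ and column $j$ has content $\gamma=j-i$. Throughout, $|\mu|=b$, the *level* is $\ell=|\pi|$, and $k=b-\ell$. The irreducible module of the symmetric group labelled by $\mu$ is $S^\mu$, with character $\chi^\mu$.

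**Theorem 1.** *For all $b$, $m$ and $\sigma$,*
$$P(G_m(b,\sigma),q)=\sum_{\mu/\pi}\chi^\mu(\sigma)\,c_\pi(q)\,\lambda_{\mu/\pi}(q)^m, \tag{1}$$
*where the sum is over horizontal strips and*
$$\lambda_{\mu/\pi}=(-1)^\ell\,E\prod_{\square\in\mu/\pi}\bigl(q-\ell-\gamma(\square)-N\bigr),\qquad c_\pi=\frac{\chi^\pi(1)}{\ell!}\prod_{i=1}^{\ell}(q-\ell-\pi_i+i). \tag{2}$$

Each $\lambda_{\mu/\pi}$ is an integer polynomial with leading term $(-1)^\ell q^k$. For $b=3$, the strips $(2,1)/(1)$, $(2,1)/(2)$ and $(2,1)/(1,1)$ give $-(q-2)^2$, $q-2$ and $q-4$. These are the three terms found in [3] to be absent on the Klein bottle, and they are absent because $\chi^{(2,1)}$ vanishes on a transposition.

The reduction to (4) below is in substance that of [8–11], and we include a derivation. The new step is (5). Its case $r=1$ is the spectrum of the arrangement graphs [13]. At $q=b$ the transfer matrix is the derangement graph, for which Lindzey [14] has given closed forms.

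*Proof.* It suffices to treat integers $q\ge2b$. Let $H(n,p)$ be the space of functions on injections $[n]\to[p]$. By Pieri's rule [15], it is the multiplicity-free sum of the $S_n\times S_p$-modules $S^\rho\otimes S^\nu$ with $\nu/\rho$ a horizontal strip. The summands of $H(b,q)$ are therefore $S^\mu\otimes S^{(q-\ell,\pi)}$ with $\mu/\pi$ a horizontal strip. The hook formula gives $\dim S^{(q-\ell,\pi)}=c_\pi(q)$.

Let $A(\alpha,\beta)=1$ if the injections $\alpha,\beta$ differ at every vertex, and $0$ otherwise. Then $P=\operatorname{tr}(A^m\sigma)$. Since $A$ commutes with both groups, it is a scalar on each summand. This proves (1), apart from the value of the scalar.

To find it, define $\psi\in H(\ell,q)$ and, for $g\in H(\ell,b)$, a function $\Psi_g\in H(b,q)$ by
$$\psi(c_1,\dots,c_\ell)=\prod_{i=1}^\ell(\delta_{c_i,i}-\delta_{c_i,\ell+i}),\qquad \Psi_g(\alpha)=\sum_\xi g(\xi)\,\psi(\alpha\circ\xi).$$
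Take $g\neq0$ in $S^\pi\otimes S^\mu$. If $\alpha$ gives color $i$ to $\xi(i)$ and avoids the colors $\ell+1,\dots,2\ell$, then $\Psi_g(\alpha)=g(\xi)$. Hence $\Psi_g\ne0$.

The function $\psi$ is odd under $\ell$ disjoint transpositions of colors, so by Young's rule its components have $\nu_1\le q-\ell$. Only its part of $S_\ell$-type $\pi$ contributes to $\Psi_g$, and Pieri's rule then forces $\nu=(q-\ell,\pi)$. Thus $\Psi_g$ lies in the summand labelled $\mu/\pi$.

Let $X_r$ be the symmetric 0–1 matrix on $H(\ell,b)$ that moves exactly $r$ entries of an injection to distinct sites outside its image. Its row sums are $\bar x_r=\binom\ell r(k)_r$, and it acts on $g$ as a scalar $x_r$. Put
$$f_i=M(b-i,\,b-1-q),\qquad 0\le i\le b. \tag{3}$$

By inclusion–exclusion, $A=\sum_{I\subseteq[b]}(-1)^{|I|}A_I$, where $A_I(\alpha,\beta)=1$ when $\alpha=\beta$ on $I$. Suppose that $r$ entries of $\xi$ lie outside $I$, and put $n=|I\cup\operatorname{im}\xi|$. The sum of $\psi$ over any one argument vanishes. Using this for each of the $r$ entries in turn gives
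$$A_I\,\psi(\cdot\circ\xi)=(-1)^r(q-n)_{b-n}\sum_\eta\psi(\cdot\circ\eta),$$
where $\eta$ arises by moving those entries into $I\setminus\operatorname{im}\xi$.

For fixed $\eta$, the set $I$ consists of $\operatorname{im}\eta$ and any $s$ of the $p=k-r$ sites used by neither $\xi$ nor $\eta$. The total coefficient of $\psi(\cdot\circ\eta)$ is
$$\sum_s(-1)^{\ell+s+r}\binom ps(q-b+p-s)_{p-s}=(-1)^bf_{\ell+r}.$$
Therefore
$$\phi:=(-1)^b\lambda_{\mu/\pi}=\sum_r x_r f_{\ell+r}. \tag{4}$$

Now let $J_i=\sum_{i'<i}(i'\,i)$ be the Jucys–Murphy elements, and put $Z=\prod_{i=\ell+1}^b(u+J_i)$. This element commutes with $S_\ell\times S_k$. On the part of $S^\mu$ of $S_\ell$-type $\pi$ it acts as $\prod_{\square\in\mu/\pi}(u+\gamma(\square))$ [16].

On expansion, $Z$ is the sum of the permutations having no two points of $[\ell]$ in one cycle, with a weight $u$ for each cycle disjoint from $[\ell]$. Fix the images of the points of $[\ell]$, of which $r$ are moved. Insert the other $k-r$ points one at a time, either as a new cycle or directly after a point greater than $\ell$ already placed. The total weight is $(u+r)(u+r+1)\cdots(u+k-1)$. Identifying injections with cosets in $S_b/S_k$ and multiplying by $Z$ on the right, we obtain
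$$\sum_r x_r\,(u+k-1)_{k-r}=\prod_{\square\in\mu/\pi}(u+\gamma(\square)). \tag{5}$$
Set $u=N+\ell-q$ and take expectations. The left side becomes (4), and (2) follows. ∎

The sum of the coefficients in (1) is the trace of $\sigma$ on $H(b,q)$. It equals $P(K_b,q)$ for the identity and $0$ for every other twist.

We call the terms $\lambda_\ell=\lambda_{(b)/(\ell)}$ *symmetric* and put $\Lambda(q)=\max_\ell|\lambda_\ell(q)|$. For these terms $x_r=\bar x_r$, and in general $x_0=1$ and $|x_r|\le\bar x_r$. For $1\le\ell<b$ the graph with adjacency matrix $X_1$ is connected, and it contains a triangle if $k\ge2$. Hence a nonsymmetric term has
$$x_1<\bar x_1,\qquad\text{and}\qquad |x_1|<\bar x_1\ \text{ if } k\ge2. \tag{6}$$

By (4) and (6), $\lambda_\ell$ differs from every other term when $\ell<b$, so its coefficient is $c_{(\ell)}$ for every twist. Thus $W$ and $\mathcal B$ are independent of $\sigma$ wherever all nonsymmetric terms have modulus less than $\Lambda$.

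To compare the terms, define
$$F(s,t)=E\prod_{a=s}^{t-1}(N+a-q),\qquad T_\ell=F(2\ell,b+\ell),\qquad Q_\ell=F(2\ell+1,b+\ell).$$
Then $f_i=F(i,b)$ and $T_\ell=(-1)^b\lambda_\ell$. Vandermonde's identity gives
$$Q_\ell=\sum_r\binom\ell r(k-1)_rf_{\ell+1+r}. \tag{7}$$
Splitting off the top factor, splitting off the bottom factor, and subtracting two products give respectively
$$\begin{aligned}F(s,t+1)&=(t-q)F(s,t)+F(s+1,t+1),\\ F(s,t+1)&=(s-q)F(s+1,t+1)+F(s+2,t+2),\\ F(s+1,t+1)&=F(s,t)+(t-s)F(s+1,t).\end{aligned} \tag{8}$$
The last two imply $F(s-1,t)=(s-q)F(s,t)+(t-s)F(s+1,t)$. From this and (8) we get
$$f_{i-1}=(i-q)f_i+(b-i)f_{i+1}\quad(1\le i\le b),\qquad f_b=1, \tag{9}$$
$$T_\ell-T_{\ell+1}=(2\ell-q)Q_\ell, \tag{10}$$
$$(b+\ell-q)Q_\ell=(b-\ell-1)Q_{\ell+1}+(2\ell+1-q)T_{\ell+1}. \tag{11}$$
For (11), evaluate $F(2\ell+1,b+\ell+1)$ by the first line of (8) and by the three-term relation.

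We begin with the real axis.

**Theorem 2.** *Let $b\ge4$ and let $\sigma$ be arbitrary. For real $q$, every nonsymmetric term has modulus less than $\Lambda$. For $q<0$ and $q\ge b$ the only dominant term is $\lambda_0$, while*
$$|W|=\max\bigl(|\lambda_0|,|\lambda_{\lceil q/2\rceil}|\bigr)^{1/b},\qquad 0<q<b.$$
*The real points of $\mathcal B$ are the even integers in $[0,b-1]$ and the solutions in $(0,b)$ of $|\lambda_0|=|\lambda_{\lceil q/2\rceil}|$. In particular $b-1<q_c<b$.*

For $b=5,6$ this reproduces the equations for $q_c$ found in [7].

*Proof.* Let $h$ be the largest $i\ge1$ with $f_i\le0$, or $0$ if there is none. By (3), $h=0$ at all integers $q\le b-1$. If $h\ge1$, then (9) gives $q\ge h+1$. It also shows that $f_{h-1},\dots,f_0$ are nonzero and alternate in sign, with
$$|f_{i-1}|=(q-i)|f_i|+(b-i)|f_{i+1}|,\qquad 1\le i\le h. \tag{12}$$

We claim that for $1\le\ell\le h$,
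$$\sum_r\bar x_r|f_{\ell+r}|\le|T_0|,\quad\text{with equality only if }\ell=h\le2\text{ and }f_h=0. \tag{13}$$
Put $y=q-\ell\ge1$, and let $v_r=(k)_r|f_{\ell+r}|$, with $v_r=0$ for $r>k$. We have
$$(b-i)|f_{i+1}|\le|f_{i-1}|+\max(q-i,0)\,|f_i|.$$
This is the triangle inequality when $i\le q$, and it follows from the positivity of $f_{i-1},f_i,f_{i+1}$ when $i>q$. Hence $v_{r+1}\le kv_{r-1}+(y-1)v_r$ for $r\ge1$. The sums $V_r=\sum_i\binom riv_i$ therefore satisfy
$$V_{r+1}-2V_r+V_{r-1}\le kV_{r-1}+(y-1)(V_r-V_{r-1}),$$
so that $V_{r+1}\le(y+1)V_r+kV_{r-1}$.

On the other hand, by (12) the numbers $w_r=|f_{\ell-r}|$ satisfy
$$w_0=V_0,\qquad w_1=V_1+(y-1)w_0,\qquad w_{r+1}=(y+r)w_r+(k+r)w_{r-1}.$$
Induction gives $w_{r+1}-V_{r+1}\ge(r-1)w_r+rw_{r-1}\ge0$ for $1\le r<\ell$. The two sides of (13) are $V_\ell$ and $w_\ell$, so the inequality follows. Equality requires $\ell\le2$ and $w_0=0$; for $\ell=1$ this uses $q\neq2$, which holds because $h\ge1$. This proves the claim.

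Consider a nonsymmetric term of level $\ell$.

- If $\ell\le h$, then (13) gives $|\phi|<|T_0|$. In the equality case of (13), use $f_{\ell+1}>0$ and (6), noting that $k\ge2$.
- If $h<\ell<b$, all the $f_{\ell+r}$ are positive, so (4) and (6) give $|\phi|<T_\ell$.
- If $\ell=b$, then $|\phi|=1<\Lambda$. Indeed $T_{b-1}=2b-1-q>1$ when $q<b$. When $q\ge b$ we have $h=b-1$, and (13) gives $|T_0|\ge b-1$.

It remains to compare the symmetric terms. For $q\ge b$, (13) shows that $T_0$ alone is dominant. In general $T_\ell>0$ for $\ell>h$, and $Q_\ell>0$ for $h\le\ell<b$ by (7). So by (10), the sequence $T_h,\dots,T_b$ increases while $2\ell<q$ and decreases once $2\ell>q$. This settles $q\le0$.

For $0<q<b$, put $\ell^*=\lceil q/2\rceil$. If $\ell^*<h$, then $h\ge3$, and (13) with this monotonicity shows that $T_0$ alone is dominant. If $\ell^*\ge h$, the sequence peaks at $\ell^*$, with a tie exactly when $q=2\ell^*$. A term with $1\le\ell\le h$ then has $|T_\ell|<|T_0|$, unless $\ell=h$ and $f_h=0$. In that case $T_h>0$, so the monotonicity applies to it. This gives the stated form of $|W|$ and $\mathcal B$.

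Finally, $\lambda_0$ is not dominant at $q=b-1$, but is the only dominant term for $q\ge b$. Hence $b-1<q_c<b$. ∎

We now pass to the complex plane.

**Theorem 3.** *There are absolute constants $R$ and $b_0$ such that the following hold for $b\ge b_0$.*

*(i) At every $q\in\mathbb C$, all nonsymmetric terms have modulus less than $\Lambda$. Thus $|W|=\Lambda^{1/b}$ and $\mathcal B$ are the same for all twists.*

*(ii) For $|q|\ge R\sqrt b$ the only dominant term is $\lambda_0$, except in the discs $|q-j|\le e^{-j}$ about the integers $0\le j\le b-1$. Each such disc with $j\ge R\sqrt b+1$ contains a part of $\mathcal B$ surrounding $j$. Hence $\mathcal B$ has at least $b-R\sqrt b-2$ components.*

*(iii) As $b\to\infty$,*
$$q_c=b-1+(e+o(1))\,\frac{M(\lfloor b/2\rfloor,\lceil b/2\rceil)}{(b-1)!}.$$

The proof uses two lemmas. The first gives a gap at integer points.

**Lemma 1.** *If $q$ is an integer in $[0,b-1]$, every nonsymmetric term of level $\ell<b$ has $|\phi|\le(1-b^{-5})T_\ell$.*

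*Proof.* Put $\omega_r=x_r/\bar x_r$, and take a real eigenvector $g$ of mean square 1. Choose an injection $\xi$ uniformly, and then $r+1$ of its entries and $r+1$ free sites in random order. Let $\eta$ and $\eta'$ result from the first $r$ moves and from all $r+1$ moves. The pair $(\eta,\eta')$ is a uniform edge of $X_1$, so by Cauchy–Schwarz
$$|\omega_r+\omega_{r+1}|=\bigl|E\,g(\xi)(g(\eta)+g(\eta'))\bigr|\le\sqrt{2+2\omega_1}.$$
By (5), $x_1$ is an integer, so (6) gives $1-\omega_1\ge1/(k\ell)\ge4/b^2$. The bound above is thus at most $2-2b^{-2}$.

Write $\phi=\sum p_r\omega_r$, where $p_r=\bar x_rf_{\ell+r}>0$ and $\sum p_r=T_\ell$. Counting matchings shows that $1\le f_i/f_{i+1}\le b$, so consecutive $p_r$ have ratio in $[b^{-2},b^2]$. Some two consecutive $p_r$ are therefore both at least $T_\ell/b^3$. Pairing these two terms proves the lemma. ∎

Set $u_i=\sqrt{(b)_i}\,f_i$, so that $u_0=T_0$, and set $u_{b+1}=0$. Equation (9) becomes
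$$\sqrt{b-i+1}\,u_{i-1}=(i-q)u_i+\sqrt{b-i}\,u_{i+1}. \tag{14}$$
In particular, if $i\ge1$ and $u_i\ne0$ has modulus at least that of both its neighbors, then $|i-q|\le2\sqrt b$.

**Lemma 2.** *Every $\phi$ of level $\ell$ can be written as $\sum_{\ell\le i\le2\ell}\beta_iu_i$, with $\beta_i$ independent of $q$ and $\sum|\beta_i|<13$. For nonsymmetric terms, $\sum|\beta_i|=O(b^{-1/2}\log b)$ uniformly.*

*Proof.* Since $(b)_{\ell+r}=(b)_\ell(k)_r$, equation (4) gives $\sum|\beta_i|\le\Sigma_\ell$, where
$$\Sigma_\ell^2=\frac{(1+\sqrt k)^{2\ell}}{(b)_\ell}=\prod_{i=1}^\ell\Bigl(1-\frac{i-1-2\sqrt k}{k+i}\Bigr).$$
At most $1+2\sqrt k$ factors exceed 1, and each is at most $1+2\sqrt k/(k+1)$. Their product is at most $e^5$. Hence
$$\Sigma_\ell^2\le\exp\bigl(5-\max(\ell-1-2\sqrt b,0)^2/(2b)\bigr).$$
This proves the first bound, and also the second when $\ell>\sqrt b\log b$.

Let $\ell\le\sqrt b\log b$ and $n=b-\mu_1\ge1$. Since $\mu_1\ge k$, we have $n\le\ell$. The boxes of the first row beyond column $\ell$ contribute $(y)_{k-n}$ to (5), where $y=u+b-n-1$. The other $n$ boxes have $|\gamma|\le\ell$. For $k-n\le p<k$ we have $(u+\gamma)(y)_p=(y)_{p+1}+\epsilon\,(y)_p$ with $|\epsilon|\le2\ell$. So the product in (5) equals $\sum_{i=0}^nY_i\,(y)_{k-i}$, where $|Y_i|\le\binom ni(2\ell)^i$.

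Applying Vandermonde's identity to $y=(u+k-1)+(\ell-n)$ gives
$$\phi=\sum_{i,r}Y_i\binom{\ell-n}r(k-i)_r\,f_{\ell+i+r}.$$
Consequently
$$\sum|\beta_i|\le\Sigma_\ell\Bigl(\frac{1+2\ell/\sqrt{k-\ell}}{1+\sqrt k}\Bigr)^{n}=O(b^{-1/2}\log b).\qquad∎$$

*Proof of Theorem 3.* The constant $R\ge20$ is fixed in Steps 2 and 3, independently of $b$. The implied constants in Step 1 may depend on it.

*Step 1: $|q|\le R\sqrt b$.* We show that $U=\max|u_i|$ is $O(b^{1/4}\Lambda)$. Lemma 2 then proves (i) in this disc.

If $U=|u_0|$ there is nothing to prove. Otherwise $U=|u_i|$ for some $i=O(\sqrt b)$, by (14). Put $\ell=\lfloor i/2\rfloor$ and
$$\nu_t=\max\bigl(|F(2\ell,t)|,\ \sqrt b\,|F(2\ell+1,t)|\bigr),$$
so that $U\le b^\ell\nu_b$. The first and third lines of (8) give $\nu_t\le b^{-1}(1+O(b^{-1/2}))\,\nu_{t+1}$ for $b\le t<b+\ell$. Therefore
$$U=O(\nu_{b+\ell})=O\bigl(\Lambda+\sqrt b\,|Q_\ell|\bigr).$$

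One of the two indices $\ell'=\ell$ and $\ell'=\ell+\lceil b^{1/4}\rceil$ has $|2\ell'-q|\ge b^{1/4}$. For it, (10) gives $|Q_{\ell'}|\le2b^{-1/4}\Lambda$. For $\ell\le p<\ell'$, (11) gives
$$|Q_p|\le(1+O(b^{-1/2}))|Q_{p+1}|+O(b^{-1/2})\Lambda .$$
Thus $|Q_\ell|=O(b^{-1/4}\Lambda)$, as required.

*Step 2: $|q|\ge R\sqrt b$.* Put $U'=\max_{i\ge1}|u_i|$. If $13U'\le|u_0|$, Lemma 2 shows that $\lambda_0$ alone is dominant. So assume that $13U'>|u_0|$, and let $U'=|u_{i_0}|$. We show that $q$ lies in one of the small discs.

By (14), $i_0=1$ would force $|q-1|\le14\sqrt b$. Hence $i_0\ge2$ and $|i_0-q|\le2\sqrt b$. Let $j\in\{0,\dots,b-1\}$ be nearest to $q$, and put $\delta=q-j$. Then
$$|\delta|\le3\sqrt b,\qquad |i_0-j|\le5\sqrt b,\qquad j\ge(R-3)\sqrt b,\qquad \operatorname{Re}q\ge\sqrt b .$$

Below, $C$ denotes absolute constants independent of $R$, which may change from line to line. Define
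$$d_a=\max(|a-q|,\sqrt b),\qquad D_i=b^{i/2}\prod_{a=i}^{b-1}d_a,\qquad \theta=(2\sqrt b/j)^{j/4}.$$
The $D_i$ are nonincreasing, and $D_{i_0}\le e^{Cj}D_j$. Since $d_a\ge j/2$ for $a<j/4$, we have $D_i\le\theta D_0$ for $i\ge j/4$. We take $R$ so large that $e^{Cj}\theta\le e^{-j}$ for each of the finitely many constants $C$ that occur.

For an upper bound, note that $\sum_{a=0}^{b-1}1/d_a\le\log j+C$. For $|q'-q|\le2$ we have $|N+a-q'|\le d_a\,e^{(N+2)/d_a}$. Since $E\,t^N=e^{t-1}$, it follows that
$$|u_i(q')|\le e^{Cj}D_i . \tag{15}$$

For a lower bound, introduce
$$f_i^*=E\,\frac{(N+b-i)!}{\Gamma(N+q+2-i)} .$$
The function $H(y)=y!/\Gamma(y+q+2-b)$ satisfies $(y+q+1-b)H(y)=yH(y-1)$ for $y\ge1$. Average this at $y=N+b-i$. We find that $f^*$ satisfies the recurrence (9), with an extra term $1/(e\,\Gamma(q+1-b))$ on the right when $i=b$. The quantity $f_{i+1}f_i^*-f_if_{i+1}^*$ is multiplied by $-(b-i)$ when $i$ is lowered by one. Therefore
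$$|f_1f_0^*-f_0f_1^*|=\frac{(b-1)!}{e\,|\Gamma(q+1-b)|}.$$

In $f_0^*$ and $f_1^*$, increasing $N$ by one multiplies the quantity being averaged by at most $\sqrt b$ in modulus. Both are thus bounded by $b!\,e^{\sqrt b-1}/|\Gamma(q+1)|$. Hence
$$14U'\ge|f_0|+|f_1|\ge b^{-1}e^{-\sqrt b}\,|(q)_b|\ge e^{-Cj}\min(1,|\delta|)\,D_0 .$$
The last step uses $|q-a|\ge|a-j|/2$ for the factors with $|q-a|<\sqrt b$, together with $t^p/p!\le e^t$. Comparing this with (15) at $i=i_0$, we obtain
$$|\delta|\le e^{Cj}D_j/D_0\le e^{-j}. \tag{16}$$

This proves the first assertion of (ii). At $q=j$ the term $\lambda_0$ is not dominant, by (10). On the circle $|q-j|=1/2$ it is the only dominant term, provided $j\ge R\sqrt b+1$. Every path from $j$ to that circle therefore meets $\mathcal B$, and (ii) follows.

*Step 3: inside a small disc.* We keep the assumptions of Step 2 and prove (i). With $\ell^*=\lfloor j/2\rfloor+1$, the proof of Theorem 2 gives $\Lambda(j)=T_{\ell^*}(j)\ge(b-\ell^*)!$. Also $D_j\le b^{j/2}(b-j)!\,e^{\sqrt b}$. The inequality $(n)_p\ge(n/e)^p$ now yields $D_j\le e^{Cj}\Lambda(j)$. By Cauchy's estimate, (15) and (16),
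$$|u_i(q)-u_i(j)|\le e^{Cj}D_iD_j/D_0\le e^{-j}\Lambda(j),\qquad i\ge j/4. \tag{17}$$

By Lemma 2, every term of level at least $j/4$ changes by at most $13e^{-j}\Lambda(j)$ between $j$ and $q$. In particular $\Lambda(q)\ge(1-13e^{-j})\Lambda(j)$. Since $e^{-j}=o(b^{-5})$, Lemma 1 shows that the nonsymmetric terms of these levels have modulus less than $\Lambda(q)$. Those of level $b$ have modulus 1, while $\Lambda(j)\ge b$.

Terms of level less than $j/4$ involve only the $u_i$ with $i\le i_1=\lceil j/2\rceil$. At the integer $j$ all the $u_i$ are positive, and (14) gives $(j-i)u_i\le\sqrt b\,u_{i+1}$. With $p=j-i_1$,
$$u_{i_1}(j)\le\frac{b^{p/2}}{p!}\,u_j(j)\le e^{Cj}\theta\,\Lambda(j)\le e^{-j}\Lambda(j).$$
By (17), $|u_{i_1}(q)|\le\Lambda(q)$. For $i<i_1$ we have $|i-q|>2\sqrt b$, so by (14) the maximum of $|u_i(q)|$ over $0\le i\le i_1$ occurs at an endpoint. It is therefore at most $\Lambda(q)$, and Lemma 2 completes the proof of (i).

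*Step 4: the value of $q_c$.* Write $q_c=b-1+\varepsilon$. By Theorem 2 and Steps 2 and 3, we have $0<\varepsilon\le e^{-(b-1)}$ and
$$|T_0(q_c)|=(1+o(1))\,T_{\lceil b/2\rceil}(b-1)=(1+o(1))\,M(\lfloor b/2\rfloor,\lceil b/2\rceil).$$
Now expand $T_0(q_c)$ as a sum over the values of $N$. A value $N\le b-1$ contributes $\pm e^{-1}\varepsilon\,(b-1-N)!\,(1+O(b\varepsilon))$. The values $N\ge b$ contribute a positive amount not exceeding $T_0(b-1)=1$. Hence $|T_0(q_c)|=(e^{-1}+o(1))\,\varepsilon\,(b-1)!+O(1)$, which proves (iii). ∎

In summary, the twist enters the chromatic polynomial of a chain of complete graphs only through the characters in (1), and these account for the terms lost on the Klein bottle. The equality of $W$ and $\mathcal B$ found in [3] for two twists at width 3 holds for every twist, on the real axis for all $b\ge4$ and in the whole plane for all large $b$. For large $b$ the locus also breaks into many small components along the real axis. We have not evaluated $b_0$, and we do not prove independence of the twist at nonreal $q$ for $b<b_0$.
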